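# Wait-Free Test-and-Set from log n + O(1) Registers against a Strong Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many read/write registers n asynchronous processes need to implement a one-shot test-and-set object. The implementation must be randomized wait-free against the *strong adversary*, a scheduler that sees every past coin flip. The best known implementations in this model use Θ(n) registers, while the best known lower bound is logarithmic. Logarithmic space has been achieved only under weaker progress conditions or weaker adversaries.

We close this gap up to an additive constant: ⌈log₂ n⌉ + 5 registers of O(log n) bits suffice, which is at most four more than necessary. With k participants, the expected maximum number of steps of a process is O(k² + k log n).

More generally, electing at most ℓ < n winners takes between ⌈log₂(n/ℓ)⌉ + 1 and ⌈log₂(n/ℓ)⌉ + 5 registers. Fixing the coins gives a deterministic obstruction-free algorithm with the same space, which improves the leading constant of the best previous such algorithm from more than 10 to the optimal value 1.

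## 1 Introduction

Test-and-set is a basic tool for breaking symmetry in shared memory, with uses in mutual exclusion and renaming. Among the processes that access the object, one learns that it came first and all others learn that they did not. No deterministic wait-free implementation from registers exists [11]. Randomized ones do, and a long line of work has reduced their cost [15, 1, 2, 8, 9, 6, 7].

The usual implementation is a tournament tree of two-process contests [1]. It tolerates crashes and a strong adversary because every contest has registers of its own. For the same reason, it takes linear space. If registers are reused, a process can be delayed just before a write and later destroy the record of a contest that others have already decided. A wait-free process cannot wait for such writes to land. Random back-off does not help either, since a strong adversary can run each process to the end of its back-off. Thus, for the number S(n) of registers needed against the strong adversary, the state of the art has been

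$$\Omega(\log n)\ \le\ S(n)\ \le\ O(n). \tag{1}$$

More is known when progress is relaxed. Styer and Peterson [14] showed that ⌈log n⌉ + 1 registers are necessary and sufficient for *deadlock-free* leader election, in which processes may wait for one another. Giakkoupis and Woelfel [8] proved the lower bound in (1), which also follows from the argument of Styer and Peterson (see [9]). Giakkoupis, Helmi, Higham and Woelfel gave *obstruction-free* algorithms with O(√n) registers [6] and then with O(log n) registers [7]. They made these wait-free against the *oblivious* adversary, which fixes the schedule in advance. Recently, Alistarh and Ellen [3] achieved constant solo step complexity with an algorithm that is obstruction-free but not wait-free. To our knowledge, no o(n) space bound was known against the strong adversary.

In this paper we replace (1) by

$$\lceil\log n\rceil+1\ \le\ S(n)\ \le\ \lceil\log n\rceil+5. \tag{2}$$

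Our algorithm has two parts. The *gate* is a lock made of four registers. Nobody waits at it, and delayed writes can break it open. However, with k participants the adversary can break it only O(k) times. Behind the gate is a *ladder* of h registers. Getting two processes to the top of the ladder requires breaking the gate at least 2^h times, so h = log n + O(1) is enough.

Several ingredients come from earlier work. The ladder is the algorithm of Styer and Peterson [14], with waiting replaced by retreat. The gate contains Lamport's splitter [12, 13] and the two-process protocol of Tromp and Vitányi [15]. From the sifter of Giakkoupis et al. [7] we take the idea of labeling a contest with the current contents of other registers, so that a process that writes with an outdated label loses. The new element is a gate that can be released and re-entered, together with deterministic bounds on how often it is broken and how often a process must retry.

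This gives three improvements on earlier results; see also Table 1.

**(I)** For *randomized wait-free test-and-set* against the strong adversary, we reduce the space from Θ(n) to ⌈log n⌉ + 5. Our algorithm is slower than the tournament. Combining the two gives a time–space tradeoff, which includes O(log n) expected steps with o(n) registers.

**(II)** For *deterministic obstruction-free test-and-set*, we reduce the space from 6⌊log_{3/2} n⌋ + 7, or about 10.3 log n, to ⌈log n⌉ + 5. The solo step complexity remains O(log n).

**(III)** For *elections with at most ℓ winners*, we determine the space complexity to within four registers, for all ℓ < n and under both progress conditions.

| Source | Progress | Registers | Steps |
|---|---|---|---|
| [14] (leader election) | deadlock-free | ⌈log n⌉ + 1 | unbounded |
| [7] | obstruction-free | 6⌊log_{3/2} n⌋ + 7 | O(log n) solo |
| [7] | wait-free, oblivious adversary | Θ(log n) | O(log* n) |
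| [1] | wait-free, strong adversary | Θ(n) | O(log n) |
| [9] | wait-free, strong adversary | Θ(n) | O(log k) |
| Corollary 3.6 | wait-free, strong adversary | ⌈log n⌉ + 5 | O(k² + k log n) |
| Corollary 3.7 | obstruction-free | ⌈log n⌉ + 5 | O(log n) solo |

*Table 1. Implementations for n processes, of which k participate. Step bounds for wait-free algorithms are in expectation.*

## 2 Preliminaries

**Notation:** Logarithms are to base 2 unless indicated otherwise, and n ≥ 2.

### 2.1 Asynchronous Shared Memory

**Executions:** Processes with identifiers 1, …, n communicate through atomic multi-writer multi-reader registers. A *step* is a read, a write, a local fair coin flip, or a return. An *execution* is a sequence of steps from the initial configuration. A process *participates* if it takes a step. It *covers* a register if its next step writes to that register.

**Adversaries:** A *strong adversary* chooses the next process to move as a function of the entire execution so far. It may stop scheduling a process at any time, which models a crash. It has *contention k* if it never lets more than k processes participate.

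**Progress Conditions:** An algorithm is *randomized wait-free* if each process takes finitely many steps in expectation under every strong adversary. We bound a stronger measure, the expectation of the maximum number of steps taken by any process.

An algorithm is *solo-terminating* [5] if, from every reachable configuration, every process that has not returned can return by running alone, for some outcomes of its coins. A deterministic solo-terminating algorithm is *obstruction-free*. Every randomized wait-free algorithm is solo-terminating.

### 2.2 Elections and Test-and-Set

**Elections:** In an *ℓ-election*, each process makes at most one call, which returns `win` or `lose`. Every execution must satisfy two conditions, whatever the coin flips are.

- **(E1)** At most ℓ processes return `win`.
- **(E2)** If some process participates, then not all participants return `lose`.

A *winner* is a process that has returned `win`. The case ℓ = 1 is *leader election*.

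**Test-and-Set:** A one-shot test-and-set object returns 0 to its first operation and 1 to all later ones. An implementation must be *linearizable*. That is, the completed operations and some of the pending ones can be arranged in a legal sequence that respects the order of non-overlapping operations.

## 3 Wait-Free Elections in Logarithmic Space

We now give an election algorithm with a parameter h ≥ 1, the height of the ladder. All our upper bounds are derived from it.

### 3.1 The Election Algorithm

The gate consists of two *slots* G[0], G[1] and two *duel registers* D[0], D[1]. The ladder consists of B[1], …, B[h].

A slot holds a *ticket* or a *lock*. Process p creates its c-th ticket as the pair (p, c), and its lock is a special value lock(p). Initially the slots hold two distinct dummy tickets, and all other registers hold ⊥.

Below is the code for process p. Each occurrence of a shared register is a separate read or write. Conditions are evaluated from left to right, and only as far as needed.

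```
elect():
 1  s := 0
 2  loop
 3     t := new ticket;  G[s] := t;  u := G[1-s]
 4     if u = lock(p) then
 5        s := 0;  t := new ticket;  G[0] := t;  u := G[1]
 6        for i := 1 to h do if B[i] ≠ ⊥ then return lose
 7     if u is a lock or not duel(s,t,u) then return lose
 8     G[0] := lock(p)
 9     if G[1] is a lock then
10        if G[0] ≠ lock(p) then return lose
11        s := 0
12     else
13        G[1] := lock(p);  s := 1
14        if G[0] = lock(p) and climb() then return win

climb():
15  for i := 1 to h do
16     if B[i] ≠ ⊥ then break
17     B[i] := p
18     if G[0] ≠ lock(p) then break
19     if i = h then return true
20  for i := h downto 1 do
21     if B[i] = p then B[i] := ⊥
22  return false

duel(s,t,u):
23  σ[s] := t;  σ[1-s] := u;  x := me
24  loop
25     y := exchange(x)
26     if y ≠ x then return (x = me)
27     y := exchange(choose)
28     if y = choose then x := a random element of {me, he}
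       else x := the element of {me, he} other than y

exchange(v):
29  D[s] := (σ,v);  d := D[1-s]
30  if G[0] ≠ σ[0] or G[1] ≠ σ[1] then exit duel with false
31  if d is not of the form (σ,y) then exit duel with true
32  return y
```

**Theorem 3.1.** *The algorithm uses h + 4 registers of O(log n) bits. Every execution satisfies (E2), and an execution with k participants has at most*

$$\left\lceil \frac{k}{2^{h-1}+1}\right\rceil$$

*winners. Under every strong adversary with contention k, the expected maximum number of steps of a process is O(k² + kh).*

### 3.2 Proof Outline

A process first puts a ticket into one slot. If the other slot also holds a ticket, the process duels with the owner of that ticket. If the duel succeeds, it tries to lock both slots and then to climb the ladder. A process may lose on seeing another process's lock or ladder entry. It must therefore never lose while one of its own is visible, and this is the purpose of the retries.

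We call an iteration of the main loop a *pass* if it calls `climb`. A pass is *released* if the test in line 4 succeeds in the next iteration of the same process. Otherwise it is *unreleased*. Winning passes and passes still in progress are unreleased.

The proof of Theorem 3.1 has four parts, which are proved in Appendix B.

**The Gate:** Unreleased passes are paid for by processes that do not win.

**Theorem 3.2.** *A finite execution with k participants and w winners has at most 2(k − w) + 1 unreleased passes.*

The reason is a count of tickets. Apart from tickets that release a pass, a process needs a successful duel between any two of its tickets. Each ticket write enables only one successful duel, unless an outdated write disturbs the duel registers. The first ticket written into a fully locked gate enables none. Each such ticket thus creates a deficit, which some process must absorb.

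**The Ladder:** Each additional winner requires many unreleased passes.

**Theorem 3.3.** *A finite execution with w ≥ 1 winners has at least (w − 1)2^h + 1 unreleased passes.*

Before a second process can win, other passes must erase every level of the ladder. A pass that does so at level j must itself have had its entries erased at all lower levels. The required number of passes therefore doubles with each level.

**Existence of a Winner:** By examining the last write to a slot, we obtain the following.

**Theorem 3.4.** *Every execution satisfies (E2).*

**Termination:** Randomness is needed only to end individual duels. The number of duels is bounded for all coin flips.

**Theorem 3.5.** *In an execution with at most k participants, each process makes at most 6k + 4 passes and at most 10k² calls of `duel`.*

**Proof of Theorem 3.1.** Theorem 3.4 gives (E2). If there are w ≥ 1 winners, Theorems 3.2 and 3.3 give (w − 1)2^h ≤ 2(k − w). Equivalently,

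$$(w-1)(2^{h-1}+1)\le k-1,$$

which is the stated bound on w. The bounds on register size and steps are derived in Section 3.3. ∎

Appendix A shows an execution in which the gate is broken.

### 3.3 Complexity

**Space:** Every iteration of a process except possibly its last calls `duel`. By Theorem 3.5, a process has O(k²) iterations and creates O(k²) tickets. Hence O(log n) bits per register suffice.

**Steps:** Line 6 runs at most once per pass. Outside duels, a process therefore takes O(k² + kh) steps.

A *round* is an iteration of the loop in line 24, and takes O(1) steps. Fix a process and let L = 10k². Let R_j be the number of rounds in its j-th duel, or 0 if there is no such duel. By Lemma B.3, conditioned on the execution before this duel, Pr[R_j ≥ i + 1] ≤ 2^{1−i} for all i ≥ 1. The conditional expectation of (3/2)^{R_j} is thus at most

$$\tfrac32\sum_{i\ge1}(3/4)^i=\tfrac92.$$

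Markov's inequality gives, for y ≥ 0,

$$\Pr\Big[\sum_{j\le L}R_j\ge 4L+y\Big]\ \le\ (9/2)^L(2/3)^{4L+y}\ \le\ (2/3)^y. \tag{3}$$

The same argument applies to the a-th process to participate, for each a ≤ k. By a union bound, the expected maximum number of rounds is at most 4L + O(1 + log k). This proves the step bound.

**Comparison with a Chain of Sifters:** Giakkoupis et al. [7] compose constant-space *sifters*, each of which reduces k contenders to at most ⌊(2k + 1)/3⌋. For h = 1, our algorithm is a wait-free sifter with five registers and at most ⌈k/2⌉ winners. A chain of these would use 5⌈log n⌉ registers. The ladder obtains each further factor of two from a single register, because all its levels share one gate.

### 3.4 Specialized Elections

**Test-and-Set:** A leader election becomes a test-and-set object when late arrivals are turned away at a doorway [1, 10]. Here G[0] can serve as the doorway.

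**Corollary 3.6.** *There is a linearizable, randomized wait-free test-and-set implementation from ⌈log n⌉ + 5 registers of O(log n) bits. Under every strong adversary with contention k, its expected maximum number of steps is O(k² + k log n).*

**Proof.** Take h = ⌈log n⌉ + 1, so that there is at most one winner. An operation first reads G[0], and returns 1 if the dummy ticket is gone. Otherwise it calls `elect`, and returns 0 on `win` and 1 on `lose`.

Consider an execution in which some operation has completed, and let τ be the first write to G[0]. Every completed operation responds after τ. Every operation that calls `elect` is invoked before τ. By (E2), some participant of `elect` has not lost. Choose the winner if there is one, and any such participant otherwise. Order its operation first, with response 0, followed by the other completed operations in order of response. This is a linearization. ∎

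**Obstruction-Free Test-and-Set:** The safety properties hold for all coin flips, so we may fix the coins.

**Corollary 3.7.** *There is a deterministic obstruction-free test-and-set implementation from ⌈log n⌉ + 5 registers of O(log n) bits. From any reachable configuration, a process running alone returns within O(log n) steps.*

**Proof.** Let every coin return `me`, and let p run alone. The opposite duel register does not change during a duel. By Lemma B.3(a), p gets past line 26 at most once more in each duel. Thus each iteration takes O(h) steps.

Consider the first iteration that p runs alone from its beginning. If p does not lose by line 7, both slots hold tickets, and p makes a pass. It wins unless the ladder holds an entry of another process. In that case it reaches line 6 in the next iteration and loses. ∎

**Trading Space for Time:** Our algorithm can also replace the lower levels of a tournament.

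**Corollary 3.8.** *For 2 ≤ g ≤ n, test-and-set can be implemented from O((n/g) log g) registers with an expected maximum of O(g² + log n) steps against the strong adversary.*

**Proof.** Place a doorway bit first. Divide the processes into ⌈n/g⌉ groups of size at most g, and elect a leader in each group with h = ⌈log g⌉ + 1. The leaders enter a balanced tournament tree [1]. Each node runs the two-process election of [15], which is `duel` on two dedicated registers, with a fixed σ and without line 30.

Lemma B.3 does not depend on line 30, so (3) holds with L = 10g² + ⌈log n⌉. A union bound over the n processes completes the proof. ∎

For g = Θ(√(log n)), this gives O(log n) expected steps with o(n) registers.

## 4 Elections with Several Winners

Theorem 3.1 is nearly optimal for every permitted number of winners.

**Theorem 4.1.** *Let 1 ≤ ℓ < n.*

1. *There is a randomized wait-free ℓ-election against the strong adversary with ⌈log(n/ℓ)⌉ + 5 registers. There is also a deterministic obstruction-free one.*
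2. *Every solo-terminating ℓ-election uses at least ⌈log(n/ℓ)⌉ + 1 registers, even if their size is unbounded.*

Part 1 is Theorem 3.1 with h = ⌈log(n/ℓ)⌉ + 1, together with the proof of Corollary 3.7. Part 2 is proved in Appendix B.7. It follows the covering argument for ℓ = 1 of Styer and Peterson [14] and of Giakkoupis and Woelfel [8]. We add only the accounting for several winners.

**Remark 4.2.** Ellen, Gelashvili and Zhu [4] showed that solo-terminating algorithms for tasks can be made obstruction-free without extra registers. Giakkoupis et al. [7] turn obstruction-free algorithms with bounded solo step complexity into wait-free ones against the oblivious adversary, again without extra registers. Neither transformation addresses the strong adversary. Theorem 4.1 shows that, for elections, the strong adversary costs at most four more registers.

## 5 Conclusion

Against the strong adversary, wait-free test-and-set needs log n + O(1) registers, essentially the same as leader election among processes that never crash. The upper bound rests on a constant-size lock that can be broken only a linear number of times.

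We leave three questions open. The first is the exact additive constant in (2). The second is whether logarithmic space and polylogarithmic expected time can be achieved together against the strong adversary; we do not claim that our step bound is optimal. The third is whether every obstruction-free algorithm for a task can be made wait-free against this adversary with only a constant factor more registers.

## Appendix A. An Example Execution

Let q run alone until it is about to execute line 8. Next, let r run alone until it is about to execute line 13. Then let p run alone. Its first ticket overwrites the lock of r in G[0]. It locks both slots, climbs the ladder, and wins.

Now q and r perform their delayed writes, which remove both locks of p. Process q sees a lock in line 9 and its own lock in line 10. Process r fails the test in line 14. Both start a new iteration and write tickets, q to G[0] and r to G[1]. The gate is open again.

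Each now reads the other's ticket, and they duel. Suppose that q succeeds, so that r loses. Then q makes a pass and finds p in B[1]. It releases the pass, finds the same entry in line 6, and loses. Breaking the gate cost the adversary a process, and the ladder prevented a second winner.

## Appendix B. Detailed Proofs

Except in the probabilistic statement of Lemma B.3 and in Appendix B.7, we fix a finite execution with arbitrary coin flips. The bounds for infinite executions follow by taking prefixes.

### B.1 General Lemmas

A *stage* is a maximal interval with no write to a slot. Each stage except the first is begun by such a write. A ticket is written at most once, where the dummy tickets count as written initially. Thus, for a pair σ of tickets, (G[0], G[1]) equals σ during at most one stage. We call it *stage σ*.

A write in line 17 is a *mark*, and a write in line 21 is an *erasure*.

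**Lemma B.1.**

(a) *After a call of `climb` by p returns false, no B[i] holds p until p marks again.*

(b) *While p executes line 6 or 7, and after p has lost, neither slot holds lock(p).*

(c) *If the test of p in line 4 succeeds, then s = 1 and the previous iteration of p was a pass. Moreover, G[0] was not written between line 8 of that pass and the read in line 3.*

**Proof.** Only p writes the values p and lock(p). Part (a) follows from lines 20–21.

For (b), we show by induction that G[1] ≠ lock(p) whenever p begins an iteration with s = 0. This holds initially. Line 3 removes lock(p) from G[s] and reads the other slot. If it finds lock(p) there, then s = 1 by the induction hypothesis, and line 5 removes that lock too. So neither slot holds lock(p) in lines 6 and 7. An iteration that reaches line 10 has since written only the slot G[0]. This preserves the induction hypothesis and also covers a loss in line 10.

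For (c), we have just seen that s = 1, so the previous iteration executed line 13. Process p has not written G[0] since line 8. A write by another process would have removed lock(p). Hence G[0] was not written, and the first test in line 14 succeeded. ∎

The *start* of a pass is its write in line 8, and we order passes by their starts. The *release* of a released pass is the write in line 3 of the next iteration. Its *span* runs from its start to its release. Lemma B.1 gives the following fact.

> **(S)** Throughout the span of a released pass, G[0] holds the lock written at its start and is not written again. The marks of that pass are present only within its span. In particular, distinct spans are disjoint.

### B.2 Properties of the Duel

The pair σ in line 23 is the *signature* of the call, and s is its *side*. A value (σ, v) is a *σ-record*.

Each ticket is the argument t of at most one call. So there is at most one call with signature σ on each side. If there are two, they belong to different processes, because t is always the caller's newest ticket. When a call reads a σ-record, this is the latest record written by the other call.

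A write of a σ-record is *stray* if it does not occur in stage σ.

**Lemma B.2.**

(a) *If a call with signature σ returns true, all its accesses to D occur in stage σ.*

(b) *Each process makes at most one stray write, and a winner makes none.*

(c) *If two calls with signature σ return true, some stray write occurs during stage σ.*

(d) *If there is a call with signature σ, then not all such calls return false in line 26.*

**Proof.** Both tickets of σ were written before the call began, and an overwritten ticket never reappears. If line 30 finds both tickets in place, they have therefore been in place during all earlier accesses of the call to D. This gives (a). It also shows that after a stray write, the next check in line 30 makes the process lose. This gives (b).

(c) Suppose that no stray write occurs during stage σ. Then only σ-records are written to D during that stage. Let p be the caller whose last read of D comes first, and let q be the other caller. By (a), the last read of q returns the last record (σ, v) of p. So q returns true in line 26, which implies v ≠ `me`.

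Consequently p returned true in line 31, in an exchange other than its first. But its first exchange then found a σ-record, and only σ-records have been written since. This is a contradiction.

(d) A call that returns false in line 26 has read a σ-record, so the other call exists. Suppose that both return false there. Then both last wrote (σ, `he`). The later of their last reads returns a σ-record, which must be (σ, `he`). For that call y = x, a contradiction. ∎

The value x that a call writes in line 25 of round i is its *i-th proposal*. The call *ties* in round i if it finds y = x in line 26 of that round.

**Lemma B.3.**

(a) *If a call ties in round i, the record that it read is the i-th proposal of the other call.*

(b) *Under every strong adversary, conditioned on the execution before the first step of a call, the probability that the call enters round i + 1 is at most 2^{1−i}, for all i ≥ 1.*

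**Proof.** (a) Consider the earliest read that violates the claim. Say that p ties in round i by reading the j-th proposal of q, where j ≠ i.

Suppose that j < i. In round i − 1, p read the (i − 1)-th proposal of q. Hence j = i − 1, and q wrote no σ-record between these two reads. So p also read this proposal in line 27 of round i − 1, and chose the opposite value. It cannot tie.

Suppose that j > i. Then q tied earlier in round i, by reading the i-th proposal of p. Process p has written nothing since. So q read the same proposal in line 27 and chose the opposite value as its (i + 1)-th proposal. Moreover, q has not tied in round i + 1, because p has not written an (i + 1)-th proposal. Thus j = i + 1, and again p cannot tie.

(b) By (a), a call enters round i + 1 only if the two calls have written equal j-th proposals for all j ≤ i. Fix j ≥ 2. Each j-th proposal is chosen after the read of D in line 27 of round j − 1.

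Consider the later of these two reads. By then the other call has written `choose` in round j − 1, and it has not tied in round j. The read therefore returns `choose` or the other call's j-th proposal. In the second case the proposals differ. So equal proposals require the later reader to flip a coin.

Call a flip in round j − 1 *decisive* if the other call's j-th proposal is already determined when it is made, either by an earlier flip or by a read of `me` or `he`. There is at most one decisive flip in this round. If the proposals are equal, there is exactly one: the later flip if both calls flip, and the only flip otherwise. Its outcome must equal a value fixed beforehand, which has conditional probability 1/2.

Entering round i + 1 requires such a match for each j = 2, …, i. These flips occur in order. They all follow the first step of the call, since the other call cannot tie before then. The bound follows. ∎

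### B.3 Proof of Theorem 3.2

*Theorem 3.2 (restated). A finite execution with k participants and w winners has at most 2(k − w) + 1 unreleased passes.*

A *bid* is a ticket write in line 3 or 5 that is not a release. A *permit* is a call of `duel` that returns true. We assign a permit with signature σ to stage σ, which exists by Lemma B.2(a). A bid is *barren* if the stage that it begins has no permit.

**Lemma B.4.** *There are at most 2(k − w) barren bids.*

**Proof.** Let β, β₀, γ and δ be the numbers of bids, barren bids, permits and stray writes, respectively.

An iteration contains at most one bid. A process needs a permit to win or to begin another iteration. So every bid is followed by a permit in the same iteration, except possibly the last bid of a process that is not a winner. Hence β − γ ≤ k − w.

A stage with a permit has tickets in both slots, and it is not the first stage. It is thus begun by a ticket write, which by (S) is not a release. So exactly β − β₀ stages have a permit. Each has at most two, and by Lemma B.2(c) each stage with two contains a stray write. Hence γ ≤ β − β₀ + δ.

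By Lemma B.2(b), δ ≤ k − w. Altogether,

$$\beta_0\le(\beta-\gamma)+\delta\le 2(k-w).\qquad ∎$$

**Proof of Theorem 3.2.** For a pass a, let τ(a) be its write in line 13. The first test in line 14 succeeds, so G[0] is not written between the start of a and that test. In particular, both slots hold locks just after τ(a), and every later pass starts after τ(a).

Suppose that a is not the last pass, and let a′ be the next one. Since a′ reads a ticket in line 9, some ticket is written between τ(a) and τ(a′). Let ω(a) be the first such write. These writes are distinct for distinct passes. Just after ω(a), the other slot still holds a lock. So ω(a) is a barren bid or a release.

Suppose that it is the release of a pass b. Then b is not later than a, because ω(a) precedes τ(a′). Nor is b earlier than a, because the start of a would then lie inside the span of b, contrary to (S). Thus b = a.

It follows that ω maps the unreleased passes, other than the last pass, injectively to barren bids. Lemma B.4 completes the proof. ∎

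### B.4 Proof of Theorem 3.3

*Theorem 3.3 (restated). A finite execution with w ≥ 1 winners has at least (w − 1)2^h + 1 unreleased passes.*

A pass *completes level j* if it marks B[j] and then finds its own lock in line 18. No other pass starts between its start and this check.

Suppose that a pass a completes level j, and that the first erasure of B[j] after its mark is made by a pass e ≠ a. We then say that e *robs a at level j*.

**Lemma B.5.** *Suppose that e robs a at level j. Then:*

(a) *e starts before a, and e is unreleased;*

(b) *e is robbed at every level i < j;*

(c) *e commits no other robbery.*

**Proof.** (a) By Lemma B.1(a), e marks B[j] before erasing it. Before marking it, e reads ⊥ there. If e started after a, it would start after a completed level j. Its read of ⊥ would then follow the mark of a, so an earlier erasure would exist. Hence e starts before a. The start of a falls between the start of e and its erasure. So the two passes belong to different processes, and e is unreleased by (S).

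(b) Let i < j. Since e marked B[j], it completed level i. It did so before a started, because its lock is gone afterwards. Pass a then read ⊥ from B[i] and marked it, before marking B[j]. So B[i] was erased after the mark of e.

Line 20 runs downwards. Thus e inspects B[i] in line 21 only after erasing B[j], and hence after a marked B[i]. It does not find its own identifier there. So e never erases B[i], and another pass robbed it at level i.

(c) We have just shown that a pass that robs at level j erases no lower level. So it cannot rob at two different levels. It erases B[j] only once. Moreover, the marks of any two passes that complete level j are separated by an erasure, since the later pass reads ⊥ from B[j] after the earlier one has marked it. So a single erasure robs at most one pass. ∎

**Proof of Theorem 3.3.** Let r_j be the number of passes robbed at level j. By Lemma B.5(c), this is also the number of passes that rob at level j, and the robbers at different levels are distinct.

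A winning pass completes every level and erases nothing. Hence it is not a robber. Each winning pass except the last is robbed at every level, because the last one later reads ⊥ there. Together with Lemma B.5(b), this gives

$$r_j\ \ge\ (w-1)+\sum_{i>j}r_i\qquad(1\le j\le h).$$

Put Q_j = (w − 1) + Σ_{i≥j} r_i. Then Q_{h+1} = w − 1 and Q_j ≥ 2Q_{j+1}. Therefore Q₁ ≥ (w − 1)2^h. The robbers and the winning passes are Q₁ + 1 distinct passes, and all of them are unreleased. ∎

### B.5 Proof of Theorem 3.4

*Theorem 3.4 (restated). If some process participates, then not all participants return `lose`.*

**Proof.** Suppose that all participants lose. By Lemma B.1, in the final configuration all B[i] hold ⊥, and the slots hold a pair σ of tickets.

Let τ be the last write to a slot, made by process p. It writes a ticket, in line 3 or line 5. Process p then reads the other ticket of σ.

We claim that p does not lose in line 6. Otherwise it sees a mark after τ, so some erasure occurs after τ. The erasing process later executes line 3, which contradicts the choice of τ.

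Hence p calls `duel` with signature σ. Every call with this signature begins after τ, so none exits in line 30. All these calls return, and by Lemma B.2(d) one of them returns true. Its caller then executes line 8, again contradicting the choice of τ. ∎

### B.6 Proof of Theorem 3.5

*Theorem 3.5 (restated). With at most k participants, each process makes at most 6k + 4 passes and at most 10k² calls of `duel`.*

**Lemma B.6.** *Each process has at most 4k + 3 released passes.*

**Proof.** Let a₁, …, a_r be the released passes of p, with releases ρ₁, …, ρ_r. For j ≥ 2, call the interval between ρ_{j−1} and ρ_j a *window*.

Fix j ≥ 2. By (S), pass a_j never breaks in line 18. Its climb fails, so it reads a mark in some B[i] in line 16. After ρ_{j−1} and before starting a_j, process p read ⊥ from B[i] in line 6. So the mark was written in this window, by a pass b ≠ a_j. It is present during the span of a_j, so b is unreleased by (S). Thus every window contains a mark written by an unreleased pass.

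Now fix an unreleased pass b. All its marks, except possibly the last, are written between its start and its last successful check in line 18. Throughout that interval, the most recent write to G[0] is the start of b. By (S), no release occurs in it. So the marks of b are written in at most two windows.

By Theorem 3.2, r − 1 ≤ 2(2k + 1). ∎

**Lemma B.7.** *Each process makes at most 2k ticket writes that directly follow line 11.*

**Proof.** Consider an iteration of p that ends in line 11 and is followed by a ticket write of p. Let τ be its read in line 9. By line 10, G[0] is not written between line 8 and τ. So both slots hold locks at τ.

Let ω be the first ticket write after τ. It occurs no later than the next ticket write of p. Just after ω, the other slot holds a lock, so ω is a barren bid or a release.

Suppose that ω releases a pass b. By (S), the start of b is the latest write to G[0] before ω. The iteration of p is not a pass, so b starts after τ. But b reads a ticket from G[1] in line 9, which requires a ticket write between τ and ω. This is impossible.

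Thus ω is a barren bid. Different iterations of p give different writes ω, and Lemma B.4 applies. ∎

**Proof of Theorem 3.5.** By Theorem 3.2 and Lemma B.6, a process makes at most (2k + 1) + (4k + 3) = 6k + 4 passes.

A process writes a ticket to G[0] only in its first iteration, directly after line 11, or in line 5 after a release. By Lemmas B.6 and B.7, the total number of tickets that processes write to G[0] is at most

$$k\,\big(1+2k+(4k+3)\big)\ \le\ 10k^2.$$

When p calls `duel` with signature σ, the ticket σ[0] has been in G[0] during the current iteration. It is not the dummy ticket, because the first write of p is to G[0]. Before beginning another iteration, p overwrites G[0] in line 8. So its calls have distinct tickets σ[0], and there are at most 10k² of them. ∎

### B.7 Proof of the Lower Bound in Theorem 4.1

*Theorem 4.1, part 2 (restated). If a solo-terminating ℓ-election for n > ℓ processes uses m registers, then n ≤ ℓ·2^{m−1}.*

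**Proof.** We have m ≥ 1, since without registers all n processes could run alone and win.

For c = n, n − 1, …, 0, we construct an execution and a partition of the processes into groups. A group is *finished* if it contains a winner. Otherwise it is *active*, and it has a designated *delegate* that covers a register. We maintain two invariants.

- **(I1)** Whenever a process reads a register, either that register has not been written, or its latest write is by a member of the reader's group.
- **(I2)** Every register is covered by at most c delegates. Every register that has been written is covered by exactly c delegates.

By (I1), the steps of any one group form an execution on their own. By (E2), the members of a group cannot all lose.

*Base case.* For c = n, take singleton groups. Run each process along a terminating solo execution until it is about to write or has returned. If it returns, it wins. Nothing is written, so the invariants hold.

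*Step from c ≥ 1 to c − 1.* Let R be the set of registers covered by exactly c delegates. Let R′ ⊇ R be the set of those covered by at least c − 1. If R is empty, nothing has been written, and we change nothing.

Otherwise, choose one delegate on each register of R, let these delegates write, and merge their groups. Every register that has been written now holds a value written by the merged group. Run the members of this group that have not returned, one after another, along terminating solo executions. Stop as soon as one of them wins or covers a register outside R′. These steps preserve (I1), so the members cannot all lose, and the run does stop.

If a member wins, the group is finished. Otherwise the member that covers a register outside R′ becomes its delegate. All written registers lie in R′, and each register of R′ now has exactly c − 1 delegates. Every other register had at most c − 2 delegates and gains at most one. So (I2) holds for c − 1.

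*Counting.* Let g_c be the number of groups at parameter c, and let r_c = |R| in the step from c to c − 1. Then g_n = n. At c = 0 there are no delegates, so every group is finished and g₀ ≤ ℓ. For c ≥ 1,

$$g_c=g_{c-1}+\max(r_c-1,0),\qquad r_c\le m,\qquad c\,r_c\le g_c.$$

We claim that

$$g_c\ \le\ jc+\ell\,2^{m-1-j}\qquad\text{for } 0\le j\le m-1. \tag{4}$$

We use induction on c and, for fixed c, downward induction on j. The case c = 0 is immediate.

If r_c ≤ j + 1, which always holds for j = m − 1, then g_c ≤ g_{c−1} + j. So (4) follows from the case c − 1.

If r_c ≥ j + 2, then (4) for j + 1 gives

$$(j+2)c\ \le\ g_c\ \le\ (j+1)c+\ell\,2^{m-2-j}.$$

Hence c ≤ ℓ·2^{m−2−j}. Substituting this for one copy of c on the right gives (4).

Taking c = n and j = 0 in (4) yields n ≤ ℓ·2^{m−1}. ∎
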